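\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cont}{{\mathrm{cont}}}
\newcommand{\cyc}{\chi_{\mathrm{cycl}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bI}{{\mathbb I}}
\newcommand{\bP}{{\mathbb P}}
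\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\noi}{\noindent}

\begin{document}
\title{On the comparison theorem for $\sL$-invariants\\ of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spie{\ss} and, independently, Gehrmann and Rosso proved that the automorphic and the arithmetic $\sL$-invariants of a Hilbert modular form of parallel weight $2$ at a Steinberg prime coincide. We give a short proof that treats all quaternion algebras and all sign characters at once. Given the standard theorems on classical forms of weight $2$, it needs only an exact sequence on the Bruhat--Tits tree, Nakayama's lemma and an identity between traces of $2\times 2$ matrices.
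\end{abstract}

\tableofcontents

\section{Introduction}

Consider a quaternion algebra $D$ over a totally real field $F$ which is split at exactly $d\ge 0$ infinite places and at a prime $\fp\mid p$, and write $G$ for the algebraic group $D^*/F^*$. We are given a cuspidal automorphic representation $\pi$ of $G(\bA)$ of parallel weight $2$ which is Steinberg at $\fp$, and a finite extension $E$ of $\bQ_p$, with valuation ring $\cO$, that contains its Hecke eigenvalues.

These data give rise to two kinds of linear forms on the space of continuous homomorphisms $\psi:F_\fp^*\to E$. The {\it automorphic $\sL$-invariants} $\sL_\ep(\pi,\psi)$, one for each character $\ep$ of $\{\pm1\}^d$, come from the cohomology of $G(F)$. They are due to Darmon \cite{darmon} for $\PGL_2/\bQ$ and to Spie{\ss} \cite{spiess1} and Gehrmann \cite{gehrmann1,gehrmann2} in general. The {\it arithmetic $\sL$-invariant} $\sL(V_\pi,\psi)$ comes from the restriction of the Galois representation $V_\pi$ to a decomposition group at $\fp$. Our aim is a short proof (see Theorem \ref{theo:main}) of the equality
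\begin{equation}
\label{main}
\sL_\ep(\pi,\psi)\,=\,\sL(V_\pi,\psi),
\end{equation}
with no restriction on $d$, $\ep$, $\psi$, $p$ or the residual Galois representation. Earlier special cases are recalled in Remark \ref{remark:history}.

We know of two proofs of \eqref{main}. That of Spie{\ss} \cite{spiess3} uses $p$-adic uniformization of Shimura curves if $d=0$, the Galois action on the cohomology of $\mathscr S$-varieties \cite{spiess2} if $d=1$, and a Jacquet--Langlands correspondence in families if $d>1$. That of Gehrmann and Rosso \cite{gr}, streamlined for forms of $\PGL_2$ by Gehrmann and Pati \cite{gp}, starts from a family of overconvergent cohomology classes on an eigenvariety. It lifts this family to the cohomology of a locally analytic principal series by the resolution of Kohlhaase and Schraen \cite{ks}, and then applies the Colmez--Greenberg--Stevens formula to the associated family of Galois representations. We also deform $\pi$, but we need none of these tools.

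The argument has three steps. Let $v$ be the valuation of $F_\fp$ and let $\ell:F_\fp^*\to\bZ_p$ be a continuous homomorphism vanishing on a uniformizer. We study the cohomology of $G(F)$ with coefficients in the dual of the continuous principal series of the single character
\[
\Theta\,=\,(1+X)^{\ell}\,(1+Y)^{-v}:\ F_\fp^*\lra \cO[\![X,Y]\!]^*.
\]
The point is that $\Theta$ becomes {\it smooth} modulo $(1+X)^{p^n}-1$, and then the tree expresses this cohomology through classical forms of weight $2$. No comparison with arithmetic groups is needed for any other character. The case $n=0$ and Nakayama's lemma show that the localization of the cohomology at $(\pi,\ep)$ is a discrete valuation ring with uniformizer $X$, placed in degree $d+1$. In this ring $Y\equiv cX \bmod X^2$ for some $c\in E$. This is the first step.

Secondly we show $c=\sL(V_\pi,\ell)$. For this only the traces $t$ of the classical Galois representations have to be interpolated. If $\tau$ is a commutator in the group ring of the global Galois group, then $\sigma\mapsto t(\tau\sigma)$ is a cocycle on the decomposition group, and for suitable $\tau$ it deforms the extension class of $V_\pi$. Thirdly, $c=\sL_\ep(\pi,\ell)$ follows by reducing modulo $(Y-cX,X^2)$ and counting dimensions. The theorems on automorphic forms that we quote are (F1)--(F3) in \S\ref{section:linv}. None of them involves $p$-adic families or $\sL$-invariants.

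Several ideas are borrowed. Computing $\sL$-invariants by deformation goes back to Greenberg and Stevens \cite{gs} and, on the automorphic side, to \cite{dasgupta,bdi}. The passage from extensions of the Steinberg representation to infinitesimal principal series (Lemma \ref{lemma:bock}) is in (\cite{spiess3}, proof of Prop.\ 3.4) and in (\cite{gr}, \S 2), the work closest to ours. Lemma \ref{lemma:tree} is an elementary smooth version of the resolutions in \cite{ks,ollivier,tarrach}, and Tarrach \cite{tarrach} has built eigenvarieties from the $S$-arithmetic homology of locally analytic principal series. The family we obtain is a Hida family (compare \cite{hida}); completion with respect to $Y$ takes the place of the ordinary projector. Deducing \'etaleness from multiplicity one by Nakayama's lemma is standard (see e.g.\ \cite{bdj}). The interpolation of traces comes from Wiles \cite{wiles}, and ordinariness is expressed by trace identities in \cite{cs}. What we add is the observation that for $\Theta$ the smooth resolution alone does all the work, and the use of the cocycle $t(\tau\sigma)$ in place of a deformation of $V_\pi$.

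\section{Principal series and extensions of the Steinberg representation}
\label{section:local}

\paragraph{Notation} This section is local. We write $\cO_\fp$ for the valuation ring of $F_\fp$, $\fp$ for its maximal ideal and $v$ for the normalized valuation, and we fix a uniformizer $\varpi$ of $F_\fp$. Let $G_\fp=\PGL_2(F_\fp)$, let $B$ be the subgroup of upper triangular matrices and put $\bP=B\backslash G_\fp\cong\bP^1(F_\fp)$. A homomorphism defined on $F_\fp^*$ is viewed as one on $B$ through $(a_{ij})\mapsto a_{11}/a_{22}$. For an $\cO$-module $W$ we put $W^\vee=\Hom_\cO(W,\cO)$.

\paragraph{Principal series and measures} Let $A$ be a commutative ring and $\chi:F_\fp^*\to A^*$ a character. The group $G_\fp$ acts by right translation on the functions $\Phi:G_\fp\to A$ with $\Phi(bg)=\chi(b)\Phi(g)$ for $b\in B$. Fix a continuous section $s:\bP\to G_\fp$. Then $\Phi\mapsto\phi=\Phi\circ s$ identifies these functions with functions on $\bP$, and the action becomes
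\begin{equation}
\label{action}
(g\phi)(z)\,=\,\chi\bigl(s(z)\,g\,s(zg)^{-1}\bigr)\,\phi(zg).
\end{equation}
If $\chi$ is smooth, i.e.\ has open kernel, we let $I^\infty(\chi)\cong C(\bP,\bZ)\otimes A$ be the module of locally constant $\Phi$. Note that $C(\bP,\bZ)$ is a free abelian group.

If $A$ is a complete noetherian local $\cO$-algebra with finite residue field and $\chi$ is continuous, we let $I(\chi)\cong C(\bP,A)$ be the module of continuous $\Phi$, with the topology of uniform convergence, and $\cD(\chi)$ its continuous $A$-linear dual. By Riemann sums, an element of $\cD(\chi)$ is the same as a finitely additive $A$-valued measure on $\bP$. So, as an $A$-module,
\begin{equation}
\label{measures}
\cD(\chi)\,=\,\Hom(C(\bP,\bZ),A)
\end{equation}
is a product of copies of $A$. It follows that $\cD(\chi)/\fa\cD(\chi)=\cD(\chi\bmod\fa)$ for every proper ideal $\fa$ of $A$, and that $\cD(\chi)=\Hom_A(I^\infty(\chi),A)$ if $\chi$ is smooth.

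\paragraph{A resolution of smooth principal series} Let $A$ be any commutative ring and suppose that $\chi$ is trivial on $1+\fp^m$, where $m\ge1$. Let $J\subseteq G_\fp$ be the image of the group of matrices in $\GL_2(\cO_\fp)$ that are upper triangular modulo $\fp^m$, and let $\kappa:J\to A^*$ be the character $(a_{ij})\mapsto\chi(a_{11}/a_{22})$. For an $A[G_\fp]$-module $W$, the submodule $W^\kappa$ on which $J$ acts by $\kappa$ carries the usual Hecke operator
\[
Uw\,=\sum_{h\in\fp^m/\fp^{m+1}}u_hw,\qquad u_h=\begin{pmatrix}1&0\\ h&\varpi\end{pmatrix}.
\]
Let $P(\kappa)=A[G_\fp]\otimes_{A[J]}\kappa$ be the compact induction of $\kappa$ and put $[g]=g\otimes1$. We have $\Hom_{A[G_\fp]}(P(\kappa),W)=W^\kappa$, and $U$ is induced by the endomorphism $U:[g]\mapsto\sum_h[gu_h]$ of $P(\kappa)$. Finally let $\Phi_0\in I^\infty(\chi)^\kappa$ be the function with support $BJ$ and $\Phi_0(1)=1$.

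\begin{lemma}
\label{lemma:tree}
The following sequence of $A[G_\fp]$-modules is exact:
\[
0\lra P(\kappa)\xrightarrow{\ 1-\chi(\varpi)U\ }P(\kappa)\xrightarrow{\ [g]\,\mapsto\, g\Phi_0\ }I^\infty(\chi)\lra0.
\]
\end{lemma}

\begin{proof}
Identify a function supported on the big cell of $\bP$ with $y\mapsto\Phi\left(\begin{smallmatrix}1&0\\ y&1\end{smallmatrix}\right)$. For $h\in F_\fp$ and $k\ge0$ the function $\left(\begin{smallmatrix}1&0\\ h&\varpi^k\end{smallmatrix}\right)\Phi_0$ is then $\chi(\varpi)^{-k}$ times the characteristic function of $-h+\fp^{m+k}$. Hence $\chi(\varpi)U\Phi_0=\Phi_0$, so the sequence is a complex. It also follows that the image of the second map contains all functions supported on the big cell. The translates of the big cell cover $\bP$, so this map is surjective.

Put $S=\chi(\varpi)U$. The group $G_\fp$ acts transitively on the paths $\gamma=(w_0,\ldots,w_m)$ without backtracking in the Bruhat--Tits tree, and $J$ is the stabilizer of the path $\gamma_0$ given by the lattices $\cO_\fp\oplus\fp^i$, $0\le i\le m$. Thus $P(\kappa)=\bigoplus_\gamma P_\gamma$ with $P_{g\gamma_0}=A[g]$. The operator $S$ moves paths one step forward: it maps $P_\gamma$ into the sum of the $P_{\gamma'}$ with $\gamma'=(w_1,\ldots,w_m,w_{m+1})$. If $e=Se$, then $e=S^ke$ for all $k$. For large $k$ no path occurs in both $e$ and $S^ke$, so $e=0$. Therefore $1-S$ is injective.

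Identify $\bP$ with the set of ends of the tree by $Bg\mapsto g^{-1}\infty$, where $\infty$ is the end fixed by $B$. The second map sends $P_\gamma$ injectively to functions supported on the set $\bP_\gamma$ of ends of the rays beginning with $\gamma$. Fix a vertex $o$. A path that keeps moving forward eventually points away from $o$, and from then on each step increases its distance from $o$ by one. So, modulo the image of $1-S$, any element of $P(\kappa)$ can be supported on the paths that point away from $o$ and start at one and the same large distance from $o$. For these paths the sets $\bP_\gamma$ are pairwise disjoint, so the second map is injective on the sum of their $P_\gamma$. This proves exactness in the middle.
\end{proof}

\paragraph{Extensions of the Steinberg representation} Write $1$ for the trivial $\cO$-valued character. Let $\iota:\cO\to I(1)$ be the inclusion of the constants and $\pr:I(1)\to\St$ its cokernel, the continuous Steinberg representation. For $\psi\in\Hom_\cont(F_\fp^*,\cO)$ consider the character $\Theta_\psi=1+\psi\vep$ with values in the dual numbers $\cO[\vep]$. It gives an exact sequence
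\begin{equation}
\label{selfext}
0\lra I(1)\stackrel{\vep}{\lra}I(\Theta_\psi)\lra I(1)\lra0.
\end{equation}
Pulling back along $\iota$ and pushing out along $\pr$ one obtains the extension
\begin{equation}
\label{stext}
0\lra\St\lra\sE(\psi)\lra\cO\lra0
\end{equation}
of \cite{spiess1,spiess3}. Both sequences split over $\cO$. The modules in \eqref{selfext} carry the $p$-adic topology, so all linear forms on them are continuous. Taking the coefficient of $\vep$ thus identifies $\cD(\Theta_\psi)$ with $I(\Theta_\psi)^\vee$, and the $\cO$-dual of \eqref{selfext} becomes
\begin{equation}
\label{dualext}
0\lra\cD(1)\stackrel{\vep}{\lra}\cD(\Theta_\psi)\lra\cD(1)\lra0.
\end{equation}

\section{The two $\sL$-invariants}
\label{section:linv}

Here we fix the global notation, list the results that we quote and state the theorem. Let $F$, $D$, $G$, $d$, $\fp$ be as in the introduction and identify $G(F_\fp)$ with $G_\fp$. We write $\bA_f$ and $\bA_f^\fp$ for the finite adeles of $F$ with and without the component at $\fp$. Let $G(F)_+\subseteq G(F)$ be the subgroup of elements with totally positive reduced norm and put $\Delta=G(F)/G(F)_+\cong\{\pm1\}^d$. We fix $E\subseteq\Qpb\cong\bC$.

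By a {\it cuspidal representation of weight $2$} we mean an infinite-dimensional cuspidal automorphic representation of $G(\bA)$ which is the discrete series of weight $2$ at the split infinite places and trivial at the other infinite places. Let $\pi$ be one, with $\pi_\fp$ the Steinberg representation and with Hecke eigenvalues in $E$. The setting is that of \cite{spiess3}: the components of $\pi$ at the primes dividing the discriminant $\fd$ of $D$ are characters, $\fn$ is the conductor of $\pi$ away from $\fp\fd$, and $K\subseteq G(\bA_f^\fp)$ is the level defined by an Eichler order of level $\fn$.\footnote{Should one of these characters be ramified, intersect $K$ with its kernel.} What matters is that the $K$-invariants of $\bigotimes'_{\fq\nmid\fp\infty}\pi_\fq$ form a line.

For an $\cO[G_\fp]$-module $W$ we put
\[
\bH^i(W)\,=\,H^i\bigl(G(F)_+,\Maps(G(\bA_f^\fp)/K,W)\bigr),
\]
where $(\gamma f)(g)=\gamma f(\gamma^{-1}g)$. This is a $\delta$-functor with values in modules over the commutative ring $\bT=\cO[\Delta][T_\fq:\fq\nmid p\fd\fn]$. Fix a character $\ep:\Delta\to\{\pm1\}$. Together with the eigenvalues of $\pi$ it defines a homomorphism $\lambda_{\pi,\ep}:\bT\to\cO$. A subscript $\pi,\ep$ denotes localization at its kernel; note that this inverts $p$. For $\chi$ and $\kappa$ as in \S\ref{section:local} we abbreviate
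\[
H^i(\chi)=\bH^i(\cD(\chi)),\qquad M^i(\kappa)=\bH^i(\Hom_A(P(\kappa),A))=H^i\bigl(G(F)_+,\Maps(G(\bA_f)/K,A)^\kappa\bigr).
\]
Thus $M^i(\kappa)$ is the classical cohomology of level $JK$ and nebentypus $\kappa$, with its operator $U$.

\paragraph{Classical forms of weight 2} Consider the smooth $G_\fp$-representation
\[
\mathbf H^i\,=\,\varinjlim_{K_\fp}H^i\bigl(G(F)_+,\Maps(G(\bA_f)/K_\fp K,\Qpb)\bigr),
\]
where $K_\fp$ runs through the compact open subgroups of $G_\fp$. For $A=\Qpb$ we have $M^i(\kappa)=(\mathbf H^i)^\kappa$. Let $\fG=\Gal(\overline F/F)$, let $\fG_\fp$ be a decomposition group at $\fp$ and let $\cyc$ be the cyclotomic character. Continuous homomorphisms from $F_\fp^*$ to profinite groups are viewed as homomorphisms on $\fG_\fp$ by local class field theory, with uniformizers corresponding to arithmetic Frobenius elements. We use three facts.

\begin{itemize}
\item[(F1)] {\it If $A$ is a finite $\cO$-algebra, then $M^i(\kappa)$ is a finitely generated $\cO$-module, and its formation commutes with $\otimes_\cO\Qpb$.} Indeed, by Shapiro's lemma it is a finite sum of cohomology groups of arithmetic groups, and these groups are of type $FP_\infty$ \cite{bs}.

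\item[(F2)] {\it Let $\lambda$ be a system of eigenvalues of the $T_\fq$ in $\mathbf H^i$. Exactly one of the following holds.

{\rm (a)} $\lambda(T_\fq)=\eta(\fq)\Norm(\fq)+\eta(\fq)^{-1}$ for a Hecke character $\eta$ of finite order unramified at all $\fq\nmid p\fd\fn$. We then call $\lambda$ Eisenstein.

{\rm (b)} $i=d$ and $\lambda$ belongs to a unique cuspidal representation of weight $2$.

For every cuspidal representation $\pi'$ of weight $2$ with non-zero $K$-invariants, the corresponding generalized eigenspace in $\mathbf H^d$ is $\Qpb[\Delta]\otimes(\pi'_f)^K$ as a $\Delta\times G_\fp$-module.} This is the description of the cohomology by Matsushima--Shimura \cite{ms} and Harder \cite{harder}, combined with strong multiplicity one for $\GL_2$ and the correspondence of \cite{jl}.

\item[(F3)] {\it To a cuspidal representation $\pi'$ of weight $2$ with non-zero $K$-invariants there is attached a continuous irreducible $\rho_{\pi'}:\fG\to\GL_2(\Qpb)$ with determinant $\cyc$. At $\fq\nmid p\fd\fn$ it is unramified, and the trace of Frobenius is the eigenvalue of $T_\fq$} (\cite{carayol}, \cite{taylor1}; \cite{taylor2}, Prop.\ 3.1). {\it Its restriction to $\fG_\fp$ is potentially semistable, has the same labelled Hodge--Tate weights as $1\oplus\cyc$, and its Frobenius semisimplified Weil--Deligne representation is the Langlands parameter of $\pi'_\fp\otimes|\det|^{-1/2}$} (\cite{saito}; \cite{skinner}, Thm.\ 1).
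\end{itemize}

For $m=1$ the $J$-invariants of the smooth Steinberg representation are spanned by the image of $\Phi_0$, which is fixed by $U$. So for $A=\cO$, $m=1$ and $\kappa=1$, facts (F1) and (F2) give
\begin{equation}
\label{multone}
M^d(1)_{\pi,\ep}\cong E\ \text{ with }U=1,\qquad M^i(1)_{\pi,\ep}=0\ \text{ for }i\ne d.
\end{equation}
We also record a well-known consequence of (F3).

\begin{lemma}
\label{lemma:ordinary}
Let $\pi'$ be as in {\rm (F3)}. Suppose that $\pi'_\fp$ is a quotient of $I^\infty(\chi)$ for a smooth character $\chi:F_\fp^*\to\Qpb^*$ whose values are $p$-adic units. Then
\[
\rho_{\pi'}|_{\fG_\fp}\,\cong\,\begin{pmatrix}\chi\cyc&*\\0&\chi^{-1}\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Consider the filtered $(\varphi,N)$-module with descent data of $\rho_{\pi'}(-1)|_{\fG_\fp}$. Its filtration jumps at $0$ and $1$. The semisimplification of its Weil--Deligne representation is $\chi\oplus\chi^{-1}|\cdot|$, and the two summands have slopes $0$ and $1$. The part of slope $0$ is killed by $N$, which lowers slopes, so it is a subobject. By weak admissibility its Hodge and Newton numbers satisfy $0\le t_H\le t_N=0$. Hence it comes from a subrepresentation, which has Hodge--Tate weights $0$ and therefore equals $\chi$. The determinant gives the quotient.
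\end{proof}

\paragraph{Automorphic $\sL$-invariants} For $\psi\in\Hom_\cont(F_\fp^*,\cO)$, the dual of \eqref{stext} and the sequence \eqref{dualext} have connecting homomorphisms
\[
\delta_\psi:\bH^d(\St^\vee)_{\pi,\ep}\lra\bH^{d+1}(\cO)_{\pi,\ep},\qquad
\beta_\psi:H^d(1)_{\pi,\ep}\lra H^{d+1}(1)_{\pi,\ep}.
\]

\begin{lemma}
\label{lemma:bock}
The map $\beta_\psi$ is $\cO$-linear in $\psi$, and $\delta_\psi=\iota^*\circ\beta_\psi\circ\pr^*$.
\end{lemma}

\begin{proof}
By \eqref{measures} we have $\cD(\Theta_\psi)=\cD(1)\oplus\vep\cD(1)$. By \eqref{action} an element $g$ acts on this module as $g+\vep\, n_\psi(g)$, where $n_\psi(g)\in\End(\cD(1))$ is linear in $\psi$. Computing the connecting homomorphism with this splitting proves the first claim. The second is the naturality of connecting homomorphisms under pull-back and push-out.
\end{proof}

In particular $\beta_\psi$ and $\delta_\psi$ are defined by linearity for all $\psi\in\Hom_\cont(F_\fp^*,E)$. The automorphic $\sL$-invariant is defined by the equation
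\begin{equation}
\label{defaut}
\delta_\psi\,=\,\sL_\ep(\pi,\psi)\,\delta_v.
\end{equation}
The definition rests on the fact that $\delta_v$ is an isomorphism between lines (\cite{spiess1}, \cite{gehrmann2}; see also \cite{gp}, \S 1). We make no further use of this fact, since we shall verify \eqref{defaut} directly with $\sL(V_\pi,\psi)$ as the scalar.

\paragraph{Arithmetic $\sL$-invariants} Let $V_\pi$ be the $E$-model of $\rho_\pi$. By Lemma \ref{lemma:ordinary} it has a basis in which
\begin{equation}
\label{basis}
\rho_\pi(\sigma)\,=\,\begin{pmatrix}\cyc(\sigma)&b(\sigma)\\0&1\end{pmatrix}\qquad\text{for }\sigma\in\fG_\fp.
\end{equation}
Let $\xi\in H^1(\fG_\fp,E(1))$ be the class of the continuous cocycle $b$. As $\pi_\fp$ is Steinberg, $V_\pi$ is not crystalline at $\fp$, which means $v\cup\xi\ne0$. The arithmetic $\sL$-invariant (\cite{gs}, Def.\ 3.9) is defined by the equation
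\begin{equation}
\label{defarith}
\psi\cup\xi\,=\,\sL(V_\pi,\psi)\;v\cup\xi\qquad\text{in }H^2(\fG_\fp,E(1))\cong E.
\end{equation}

We can now state the comparison theorem (\cite{spiess3}, Thm.\ 3.7; \cite{gr}).

\begin{theo}
\label{theo:main}
For all characters $\ep:\Delta\to\{\pm1\}$ and all $\psi\in\Hom_\cont(F_\fp^*,E)$,
\[
\sL_\ep(\pi,\psi)\,=\,\sL(V_\pi,\psi).
\]
\end{theo}

\begin{remark}
\label{remark:history}
For $F=\bQ$ the theorem goes back to Teitelbaum \cite{teitelbaum} if $D$ is definite, and to \cite{gs,darmon,dasgupta} if $D$ is split. For $D=M_2(F)$, $\ep=1$ and $\psi=\log_p\circ\Norm_{F_\fp/\bQ_p}$ see \cite{spiess1}. General forms of it were conjectured in \cite{greenberg,gms}. The method of \cite{gr} reaches situations not treated here, such as higher weight \cite{gp} and, under additional hypotheses, $\GL_n$ \cite{bgw}. For $d\le1$ the proof in \cite{spiess3}, unlike ours, does not place $V_\pi$ in a family.
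\end{remark}

\section{Cohomology of a principal series in two variables}
\label{section:family}

Fix a continuous homomorphism $\ell:F_\fp^*\to\bZ_p$ with $\ell(\varpi)=0$. Put $\La=\cO[\![X]\!]$, $R=\La[\![Y]\!]$ and
\[
\Theta:F_\fp^*\lra R^*,\qquad\Theta(y)=(1+X)^{\ell(y)}(1+Y)^{-v(y)}.
\]
For a quotient $A=R/\fa$ we write $H^i(A)=H^i(\Theta\bmod\fa)$. This is a module over $\bT_R=\bT\otimes_\cO R$. If $a\in A$ is neither a unit nor a zero divisor, then multiplication by $a$ is injective on $\cD(\Theta\bmod\fa)$ by \eqref{measures}, and we get exact sequences
\begin{equation}
\label{ses}
0\lra H^i(A)/aH^i(A)\lra H^i(A/a)\lra H^{i+1}(A)[a]\lra0,
\end{equation}
where $[a]$ denotes the kernel of $a$.

\paragraph{Smooth specializations} For $n\ge0$ put $\omega_n=(1+X)^{p^n}-1$ and $\La_n=\La/\omega_n$, so that $R/\omega_n=\La_n[\![Y]\!]$. The character $\Theta\bmod\omega_n$ is trivial on $1+\fp^m$ for some $m\ge1$; for $n=0$ we take $m=1$. The associated character $\kappa_n$ of $J$ has values in the finite $\cO$-algebra $\La_n$. Let $M_n^i=M^i(\kappa_n)$, with coefficients in $\La_n$. By (F1) it has a Fitting decomposition
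\[
M_n^i\,=\,L_n^i\oplus Q_n^i
\]
such that $U-1$ is topologically nilpotent on $L_n^i$ and invertible on $Q_n^i$. We make $L_n^i$ a $\bT_R$-module by letting $Y$ act as $U-1$, and we put $L_n^{-1}=0$.

\begin{lemma}
\label{lemma:smooth}
{\rm (a)} There are isomorphisms of $\bT_R$-modules $H^{i+1}(R/\omega_n)\cong L_n^i$ for all $i\ge-1$, $n\ge0$.

\noi {\rm (b)} Each $H^i(R)$ is a finitely generated $\La$-module.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lemma:tree} to $\Theta\bmod\omega_n$. All terms are free over $\La_n[\![Y]\!]$, so the dual sequence is exact. Cohomology commutes with products and $\Theta(\varpi)^{-1}=1+Y$. Putting $Z=U-1$ we thus obtain a long exact sequence
\[
\ldots\lra H^i(R/\omega_n)\lra M_n^i[\![Y]\!]\xrightarrow{\ Y-Z\ }M_n^i[\![Y]\!]\lra H^{i+1}(R/\omega_n)\lra\ldots
\]
On $Q_n^i[\![Y]\!]$ the map $Y-Z$ is bijective because $Z$ is. On $L_n^i[\![Y]\!]$ it is injective: if it kills $\sum e_kY^k$, then $e_k=Z^je_{k+j}$ for all $j$, so $e_k=0$. Division with remainder shows that $\sum e_kY^k\mapsto\sum Z^ke_k$ identifies its cokernel with $L_n^i$.

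(b) Since $\omega_0=X$, part (a) and \eqref{ses} show that $H^i(R)/XH^i(R)$ is generated over $\cO$ by the classes of finitely many cocycles $z_1,\ldots,z_r$ in the standard cochain complex of $G(F)_+$. So every cocycle has the form $\sum a_jz_j+\partial y+Xz'$ with $a_j\in\cO$ and another cocycle $z'$. Repeat this with $z'$, and so on. The terms of the complex are products of copies of $R$ by \eqref{measures}, so they are $X$-adically complete and the process converges. Hence the classes of the $z_j$ generate $H^i(R)$ over $\La$.
\end{proof}

\paragraph{Localization at $\pi$} Let $\fm$ be the kernel of the homomorphism $\bT_R\to\cO$ that extends $\lambda_{\pi,\ep}$ and kills $X$ and $Y$.

\begin{prop}
\label{prop:dvr}
{\rm (a)} We have $H^i(R)_\fm=0$ for $i\ne d+1$. The module $H^{d+1}(R)_\fm$ is isomorphic to a quotient ring $\cR$ of $(\bT_R)_\fm$, and $\cR$ is a discrete valuation ring with uniformizer $X$ and residue field $E$.

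\noi {\rm (b)} The image $\bI$ of $\bT_R$ in $\cR$ is a domain which contains $\La$ and is finite over it.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:smooth} (a) and \eqref{multone}, the module $H^i(R/X)_\fm$ is the residue field $E$ of $\fm$ for $i=d+1$ and is zero otherwise. Localize \eqref{ses} for $A=R$ and $a=X$. Nakayama's lemma, which applies by Lemma \ref{lemma:smooth} (b), gives $H^i(R)_\fm=0$ for $i\ne d+1$. The sequences for $i=d$ and $i=d+1$ now say that $X$ is injective on $H^{d+1}(R)_\fm$ with cokernel $E$. By Nakayama's lemma again this module is cyclic, hence isomorphic to a quotient ring $\cR$ of $(\bT_R)_\fm$.

The ring $\bI$ is a quotient of the image of $\bT_R$ in $\End_\La(H^{d+1}(R))$, so it is finite over $\La$. Its localization $\cR$ is therefore a noetherian local ring. The maximal ideal of $\cR$ is generated by the non-zero-divisor $X$, so $\cR$ is a discrete valuation ring. Finally $\La\to\cR$ is injective, since a non-zero element of $\La$ is a power of $X$ times an element outside $\fm$.
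\end{proof}

\paragraph{Classical points} We give $\bI$ its profinite topology as a finite $\La$-module. The map $R\to\bI$ is continuous, because an $R$-module of finite cardinality is killed by a power of the maximal ideal. Let $\fX$ be the set of $\cO$-algebra homomorphisms $x:\bI\to\Qpb$ that kill some $\omega_n$. Such an $x$ factors through the finite $\cO$-algebra $\bI/\omega_n$. So it is continuous, and $\Theta_x=x\circ\Theta$ is a smooth character whose values are $p$-adic units.

\begin{lemma}
\label{lemma:points}
{\rm (a)} The map $\bI\to\prod_{x\in\fX}\Qpb$ is injective.

\noi {\rm (b)} For $x\in\fX$ the system $T_\fq\mapsto x(T_\fq)$ is either Eisenstein, or it belongs to a cuspidal representation $\pi_x$ of weight $2$ with non-zero $K$-invariants whose component at $\fp$ is a quotient of $I^\infty(\Theta_x)$.
\end{lemma}

\begin{proof}
(a) For every root of unity $\zeta$ of $p$-power order, the homomorphism $\La\to\Qpb$, $X\mapsto\zeta-1$, extends to the integral extension $\bI$. A non-zero element of $\La$ has only finitely many zeros, so the kernel in question meets $\La$ trivially. Since $\bI$ is a domain integral over $\La$, the kernel is zero.

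(b) Suppose $x(\omega_n)=0$ and let $\fP$ be the kernel of $x$ on $\bT_R$. It contains $\omega_n$ and the annihilator of the finitely generated module $H^{d+1}(R)$. So it lies in the support of $H^{d+1}(R)/\omega_nH^{d+1}(R)$, which is a submodule of $L_n^d$ by \eqref{ses} and Lemma \ref{lemma:smooth} (a). As $p\notin\fP$, the finite-dimensional space $L_n^d\otimes_\cO\Qpb$ contains an eigenvector $w$ on which $\bT_R$ acts by $x$. By (F1) we may view $w$ as an element of $(\mathbf H^d)^{x\circ\kappa_n}$, and
\[
Uw\,=\,x(1+Y)\,w\,=\,\Theta_x(\varpi)^{-1}w.
\]
By Lemma \ref{lemma:tree} there is a $G_\fp$-map $I^\infty(\Theta_x)\to\mathbf H^d$ sending $\Phi_0$ to $w$. Each $T_\fq$ acts on its image by $x(T_\fq)$, and the assertion follows from (F2).
\end{proof}

\section{Proof of the comparison theorem}
\label{section:proof}

We keep the notation of \S\ref{section:family}. By Proposition \ref{prop:dvr} we may identify $\cR/X^2$ with $E[\vep]$, where $X=\vep$. Since $Y\in\fm$, there is a unique $c\in E$ with
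\begin{equation}
\label{slope}
Y\,\equiv\,cX \pmod{X^2\cR}.
\end{equation}
Put $\psi_0=\ell-cv$. The projection $\bI\to\cR/X^2=E[\vep]$ is continuous, as it factors through the finite $\cO$-algebra $\bI/X^2$, and it takes $\Theta$ to $1+\psi_0\vep$. The theorem comes down to the fact that both $\sL$-invariants vanish on $\psi_0$.

\begin{lemma}
\label{lemma:key}
{\rm (a)} We have $\psi_0\cup\xi=0$, i.e.\ $c=\sL(V_\pi,\ell)$.

\noi {\rm (b)} If $c\in\cO$, then $\beta_{\psi_0}=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:main} from Lemma \ref{lemma:key}]
By Lemma \ref{lemma:bock} and \eqref{defaut} it is enough to prove
\[
\beta_\psi\,=\,\sL(V_\pi,\psi)\,\beta_v.
\]
Both sides are linear in $\psi$, and they agree for $\psi=v$. The space $\Hom_\cont(F_\fp^*,E)$ is spanned by $v$ and the homomorphisms $\ell:F_\fp^*\to\bZ_p$ with $\ell(\varpi)=0$. After multiplying such an $\ell$ by a power of $p$ we may assume $\sL(V_\pi,\ell)\in\cO$. Carry out the construction of \S\ref{section:family} for this $\ell$. Then (a) gives $c=\sL(V_\pi,\ell)\in\cO$, and (b) gives $\beta_\ell=c\beta_v$.
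\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:key}]
(a) For $x\in\fX$ let $\rho_x$ be $\eta\cyc\oplus\eta^{-1}$ or $\rho_{\pi_x}$, according to the two cases of Lemma \ref{lemma:points} (b). Since $\bI$ is compact, the map of Lemma \ref{lemma:points} (a) is a closed embedding. The continuous function $(\Tr\rho_x)_{x\in\fX}$ sends each Frobenius element at $\fq\nmid p\fd\fn$ to $T_\fq\in\bI$. By Chebotarev's theorem it is therefore a continuous function
\[
t:\fG\lra\bI,\qquad x\circ t=\Tr\rho_x\ \text{ for all }x\in\fX.
\]
Its image in the residue field $E$ of $\cR$ is $\Tr\rho_\pi$. We extend $t$ linearly to $\cO[\fG]$.

Let $e_{ij}$ be the elementary matrices for the basis in \eqref{basis}. As $\rho_\pi$ is absolutely irreducible, there are $r_1,r_2\in\cO[\fG]$ and $k\ge0$ with $\rho_\pi(r_1)=p^ke_{22}$ and $\rho_\pi(r_2)=p^ke_{21}$. Put
\[
\tau=r_1r_2-r_2r_1,\qquad f(\sigma)=t(\tau\sigma)\quad(\sigma\in\fG_\fp).
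\]
We claim that for $\sigma,\sigma'\in\fG_\fp$ we have, in $\bI$,
\begin{equation}
\label{cocycle}
f(\sigma\sigma')\,=\,\Theta(\sigma)\cyc(\sigma)\,f(\sigma')+f(\sigma)\,\Theta(\sigma')^{-1}.
\end{equation}
It suffices to check this at each $x\in\fX$. If $x$ is Eisenstein, then $\rho_x(\tau)=0$ and all terms vanish. Otherwise Lemma \ref{lemma:ordinary} gives
\[
\bigl(\rho_x(\sigma)-\Theta_x(\sigma)\cyc(\sigma)\bigr)\bigl(\rho_x(\sigma')-\Theta_x(\sigma')^{-1}\bigr)\,=\,0,
\]
because the second factor has image in the stable line and the first factor kills that line. Multiply on the left by $\rho_x(\tau)$ and take the trace. Since the commutator $\rho_x(\tau)$ has trace zero, the result is \eqref{cocycle} at $x$.

We have $\rho_\pi(\tau)=p^{2k}e_{21}$ and hence $\Tr\rho_\pi(\tau\sigma)=p^{2k}b(\sigma)$. So the image of $f$ in $E[\vep]$ is $p^{2k}(b+b'\vep)$ for a continuous function $b':\fG_\fp\to E$. The coefficient of $\vep$ in \eqref{cocycle} gives
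\[
b'(\sigma\sigma')-\cyc(\sigma)b'(\sigma')-b'(\sigma)\,=\,\psi_0(\sigma)\,\cyc(\sigma)b(\sigma')-b(\sigma)\,\psi_0(\sigma').
\]
The left side is a coboundary with values in $E(1)$. The right side represents $\psi_0\cup\xi-\xi\cup\psi_0=2\,\psi_0\cup\xi$. Thus $\psi_0\cup\xi=0$, and $c=\sL(V_\pi,\ell)$ by \eqref{defarith}.

(b) Let $a,a'$ be a regular sequence in $R$. By \eqref{ses} and Proposition \ref{prop:dvr} (a), the module $H^i(R/a)_\fm$ is $\cR/a$ for $i=d+1$ and is zero for $i>d+1$. A second application of \eqref{ses} yields
\[
H^{d+1}(R/(a,a'))_\fm\,\cong\,\cR/(a,a').
\]
Modulo $(X,Y)$ the character $\Theta$ is trivial, so $H^{d+1}(1)_\fm$ has dimension $1$ over $E$. Modulo $(Y-cX,X^2)$ the ring $R$ becomes $\cO[\vep]$ and $\Theta$ becomes $\Theta_{\psi_0}$. So by \eqref{slope} the space $H^{d+1}(\Theta_{\psi_0})_\fm\cong\cR/X^2$ has dimension $2$. Since $X$ and $Y$ kill $H^i(1)$, we have $H^i(1)_\fm=H^i(1)_{\pi,\ep}$, and \eqref{dualext} gives the exact sequence
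\[
H^d(1)_\fm\xrightarrow{\ \beta_{\psi_0}\ }H^{d+1}(1)_\fm\lra H^{d+1}(\Theta_{\psi_0})_\fm\lra H^{d+1}(1)_\fm.
\]
The last three terms have dimensions $1$, $2$, $1$. Hence the middle map is injective, and $\beta_{\psi_0}=0$.
\end{proof}

\begin{remark}
As $V_\pi$ depends only on the Hecke eigenvalues of $\pi$, the theorem shows that $\sL_\ep(\pi,\psi)$ is independent of $\ep$ and unchanged under Jacquet--Langlands transfer between quaternion algebras split at $\fp$. In \cite{spiess3} these two statements are steps of the proof. Moreover $1+Y$ interpolates the eigenvalues of $U$, so \eqref{slope} exhibits the common value of the $\sL$-invariants at $\ell$ as the derivative $dU/dX$ at $\pi$. This is the formula of \cite{gs,bdi,gr}.
\end{remark}

\end{document}
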